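\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}

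\title{Training Overparameterized Two-Layer Networks\\ is NP-Hard in Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study whether additional neurons make neural networks easier to train when the input dimension is constant.
Froese and Hertrich~[NeurIPS~'23] proved that fitting data in the plane with a prescribed number of ReLUs is NP-hard, and they left approximate training and deeper networks open.
We show that for two-layer networks the hardness survives every polynomial increase in width.
There is a constant $\delta>0$ such that, for every $\epsilon>0$, the following task is NP-hard: given $n$ points in the plane which $n^\epsilon$ ReLUs fit exactly, find a two-layer network with $n^\delta$ ReLUs whose squared error is less than $1-n^{-\delta}$ times that of the zero function.
The result extends to all piecewise linear activations with a kink or a jump.
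In contrast, data generated by $k$ ReLUs in any fixed dimension can be fitted exactly in polynomial time by a three-layer network of size $\poly(k,\log n)$.
Hence, in every fixed dimension $d\ge2$, two is the only constant depth at which polynomial overparameterization fails to make exact fitting tractable, unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

Finding the weights of a neural network that minimize the training error is intractable in the worst case~\cite{BR92,GKMR21}.
Two objections are commonly raised against such results.
First, the reductions need many input dimensions.
Second, they prescribe the number of neurons, whereas a practitioner simply trains a larger network than the data requires.
Froese and Hertrich~\cite{FH23} removed the first objection.
In this paper we remove both at once for two-layer networks, and we show that this is impossible for any larger constant depth.

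A \emph{two-layer network} of \emph{width} $k$ with rectified linear units (ReLUs) is a function
\[
\phi\colon\R^d\to\R,\qquad \phi(\bx)=\sum_{j=1}^k a_j[\bw_j\cdot\bx+b_j]_+,
\]
where $[x]_+\coloneqq\max(0,x)$ and all weights and biases are real numbers.
It \emph{fits} the data points $(\bx_1,y_1),\dots,(\bx_n,y_n)$ if $\phi(\bx_i)=y_i$ for all~$i$.
Arora et al.~\cite{ABMM18} gave a training algorithm with running time roughly $2^kn^{dk}$ and asked whether polynomial time is possible for constant~$d$.
Froese and Hertrich~\cite{FH23} refuted this, assuming $\mathrm P\ne\mathrm{NP}$: already for $d=2$, it is NP-hard to decide whether width $k$ suffices to fit the data.

Their proof relies on an exact budget of neurons.
Its instances have only $O(k)$ data points, and $n$ neurons can memorize any $n$ consistently labeled points~\cite{ZBHRV21}.
So these instances become easy once the width may grow by a constant factor.
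This leaves open whether low-dimensional training is hard in a robust sense, or only because the smallest network is hard to identify.
\\[1em]
\textbf{Question 1}: Let $d$ be constant and suppose that width $k$ suffices to fit the data. Can one find in polynomial time a two-layer network of width $\poly(k)$ that fits the data, at least approximately?
\\[1em]
\textbf{Question 2}: Does the answer change if the trained network may have more layers?
\\[1em]
Approximate training and deeper architectures are both among the directions proposed in~\cite{FH23}.

We answer Question~1 negatively in Theorem~\ref{thm:main}.
In the plane, it is NP-hard to tell data that $n^\epsilon$ neurons fit exactly from data on which $n^\delta$ neurons achieve essentially no smaller squared error than the zero function.
Here $\delta$ is an absolute constant and $\epsilon>0$ is arbitrarily small.
In particular, the minimum width cannot be approximated within a factor $n^{\delta/2}$, nor within any polynomial in the minimum itself.
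We are not aware of any earlier super-constant lower bound on this approximation factor in fixed dimension.

We answer Question~2 positively in Theorem~\ref{thm:three}: a three-layer network with $O((k\log n)^d)$ neurons that fits the data can be computed in polynomial time.
The algorithm is a simple application of greedy set cover, and its interest lies in the contrast with Theorem~\ref{thm:main}.
Depth separations usually exhibit functions that small shallow networks cannot express~\cite{ES16}.
Here a small shallow network is promised to exist, and the additional layer only makes the search tractable.
Corollary~\ref{cor:depth} classifies all constant depths.

The hardness proof has two parts.
The geometric part (Section~\ref{sec:plane}) forces any network of moderate width to behave like a sparse solution of a given linear system, without an exact count of its neurons.
Every occurrence of a nonzero variable in an equation costs neurons.
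We therefore need linear systems whose sparsest solution is hard to approximate even when all these occurrences are counted.
The combinatorial part (Section~\ref{sec:sparse}) constructs such systems by means of a local-to-global lemma for sparse signed measures.
The reduction is deterministic and does not use the PCP theorem.

\paragraph*{Implications and Limitations.}
We comment on the scope of these results.

\subparagraph{Input Dimension.}
Padding with zeros extends Theorem~\ref{thm:main} to every $d\ge2$.
For $d=1$, width $O(k)$ is easy to achieve: split the sorted data greedily into at most $k+1$ collinear runs and connect consecutive runs.

\subparagraph{Number of ReLUs.}
Since width $n$ always suffices, only the value of $\delta$ can be improved.
Our value is very small and we did not optimize it.
The theorem does not conflict with training guarantees that allow width $n$ or more, such as~\cite{PE20}.

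\subparagraph{Target Error.}
We measure the error relative to that of the zero function, a notion that does not depend on the scale of the labels.
Our labels lie in $\{0,1\}$, most of them are zero, and the points with label zero are repeated.
The resulting lower bound on the \emph{mean} squared error is therefore inverse polynomial.
We make no claim about constant additive error or about classification.

\subparagraph{Size of the Numbers.}
All coordinates are integers of absolute value at most $n$.
The lower bound holds for networks with arbitrary real weights.

\subparagraph{Other Activation Functions.}
Corollary~\ref{cor:activation} covers linear thresholds, leaky ReLUs and other piecewise linear activations.
Our proof does not apply to smooth ones.

\subparagraph{Training vs.\ Learning.}
The hardness concerns the form of the output.
In our instances the labels are the indicator function of a square, and all the difficulty lies in where the data is \emph{absent}.
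In this respect the result resembles the separation of proper from improper learning by Pitt and Valiant~\cite{PV88}, but it holds in two dimensions and against every polynomial size.

\paragraph*{Related Work.}
For a prescribed width, training is NP-hard with threshold activations~\cite{BR92} and with ReLUs~\cite{DWX20,GKMR21}, and it is W[1]-hard with respect to~$d$~\cite{FHN22,FH23}.
With two inputs and two outputs it is $\exists\R$-complete~\cite{BHJMW23}.
Brand et al.~\cite{BGR23} identify tractable architectures.
Lee~\cite{Lee26} shows that minimizing the number of neurons in two hidden layers is NP-hard in fixed dimension; there the target is given succinctly by a deep network and not by data points.
Hardness for networks larger than necessary is known in high dimension under cryptographic or average-case assumptions~\cite{KS09,LSS14,DV21}.
These bounds do not depend on the form of the output, so by Theorem~\ref{thm:three} they have no analogue for fitting in fixed dimension.

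We use the \emph{levees} of~\cite{FH23}, which have a precursor in~\cite{BHJMW23}.
Both papers also read off breaklines from data on a cross section, using an exact neuron count that is not available to us.

The sparsest solution of a linear system has long been known to be hard to approximate within almost polynomial factors~\cite{ABSS97,AK98}, also when the equations need only hold approximately~\cite{FKT15}.
Over finite fields, polynomial factors were recently obtained by OpenAI~\cite{OpenAI26} and improved to the optimal exponent by Song~\cite{Song26}; see also Gao~\cite{Gao26}.
Like us, they encode an assignment by tables indexed by short hash values, with few nonzero entries per table.
They connect the tables by algebraic moment equations, which do not give the real systems with sparse columns that we need.
We connect them by marginals and use the lossless expanders of Guruswami, Umans and Vadhan~\cite{GUV09}.
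Our analysis builds on the fact that such expanders preserve the $\ell^1$-norm of sparse vectors~\cite{BGIKS08} and on local decoding of expander codes~\cite{SS96}.
The recursion is modeled on proof composition~\cite{AS98} and on tests for tensor codes~\cite{BS06}.
The algorithm in Section~\ref{sec:algorithm} adapts the set cover approach of Bshouty et al.~\cite{BGMST98} from Boolean to piecewise affine labels.

\section{Preliminaries}\label{sec:prelims}

\paragraph*{Notation.}
We write $[n]\coloneqq\{1,\dots,n\}$, and $\log$ is the binary logarithm.
The symbol $\E_\alpha$ denotes the average over an index~$\alpha$.
Data sets are lists and may contain repetitions.

\paragraph*{Networks.}
An \emph{$L$-layer network} has $L-1$ hidden layers of ReLUs and one affine output neuron.
Its \emph{size} is the number of hidden neurons.
For $L=2$, an output bias can be simulated by one neuron with $\bw_j=\mathbf 0$.
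For $d=2$, the \emph{breakline} of a neuron with $\bw_j\neq\mathbf 0$ is the line $\bw_j\cdot\bx+b_j=0$.

\paragraph*{Lossless Expanders.}
The hardness proof rests on the following result.

\begin{theorem}[{\cite[Theorem~3.3]{GUV09}}]\label{thm:guv}
Let $N,h,j$ be positive integers and let $\Pi$ be an irreducible polynomial of degree $N$ over~$\F_q$.
For $f\in\F_q[Y]$ of degree less than $N$ and $\alpha\in\F_q$, let
\[
\Gamma_\alpha(f)\coloneqq\bigl((f^{h^i}\bmod\Pi)(\alpha)\bigr)_{0\le i<j}\in\F_q^j.
\]
Then every set $T$ of at most $h^j$ such polynomials satisfies
\[
\sum_{\alpha\in\F_q}|\Gamma_\alpha(T)|\ge\bigl(q-(N-1)(h-1)j\bigr)|T|.
\]
\end{theorem}

If $q$ and $h$ are powers of two, then each $\Gamma_\alpha$ is $\F_2$-linear, as observed by Cheraghchi~\cite{Che10}.
In that case a suitable $\Pi$ can be found deterministically in polynomial time~\cite{Sho90}.

\section{NP-Hardness With Overparameterization}\label{sec:plane}

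This section contains the main result and the geometric part of its proof.

\begin{theorem}\label{thm:main}
There is a constant $\delta>0$ such that the following problem is NP-hard for every $\epsilon\in(0,\delta)$.
Given $n$ data points $(\bx_i,y_i)\in(\Z\cap[-n,n])^2\times\{0,1\}$, not all with label zero, distinguish between two cases:
\begin{description}
\item[Yes:] Some two-layer network of width at most $n^\epsilon$ fits the data.
\item[No:] Every two-layer network $\phi$ of width at most $n^\delta$ satisfies
\[
\sum_{i=1}^n(\phi(\bx_i)-y_i)^2\ \ge\ (1-n^{-\delta})\sum_{i=1}^ny_i^2.
\]
\end{description}
\end{theorem}

\begin{corollary}\label{cor:search}
Let $c\ge1$ be a constant.
Unless $\mathrm P=\mathrm{NP}$, there is no polynomial-time algorithm that, given $k$ and data in the plane fitted by a two-layer network of width $k$, returns a two-layer network of width at most $k^cn^{\delta/2}$ with squared error less than $(1-n^{-\delta})\sum_iy_i^2$, even if the labels are promised not to be all zero.
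\end{corollary}
\begin{proof}
Take $\epsilon=\delta/(2c)$ in Theorem~\ref{thm:main}.
Run the algorithm with $k=\lfloor n^\epsilon\rfloor$ up to its time bound, and check the width and the error of its output.
\end{proof}

We reduce from a gap problem about linear systems.
Its hardness is proved in Section~\ref{sec:sparse}.

\begin{theorem}\label{thm:sparse}
There is an integer $C$ such that, for every integer $c\ge C$, there is a polynomial-time algorithm with the following behavior.
Its input is a 3-CNF formula $F$ with $m$ variables and at most $m$ clauses, where $m$ is sufficiently large in terms of~$c$.
With $S\coloneqq2^{c\lceil\log m\rceil}$ and $M\coloneqq S^C$, its output is a matrix $A\in\{0,1\}^{M\times M}$ such that:
\begin{enumerate}
\item[(a)] If $F$ is satisfiable, then there is $\bu\in\{-1,0,1\}^M$ with $A\bu=\mathbf 0$ and $u_1=1$ which has at most $m^C$ nonzero entries, and the corresponding columns of $A$ contain at most $m^C$ ones in total.
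\item[(b)] If $F$ is unsatisfiable, then every $\bu\in\R^M$ with at most $\sqrt S$ nonzero entries satisfies $|u_1|\le M\lVert A\bu\rVert_\infty$.
\end{enumerate}
\end{theorem}

The point is that $C$ does not depend on~$c$.
The assumptions on $F$ can be met by adding unused variables.

Our data set will be a fine grid with label zero, from which thin strips around certain lines have been removed.
A network can place a levee of any height in each strip.
Further data points at crossings of strips impose linear equations on these heights.

\paragraph*{Guard Gadget.}
We first show that a network of moderate width can do little else.

\begin{definition}\label{def:config}
Let $Z\ge100$ be an integer.
A \emph{$Z$-configuration} consists of a set $\cP$ of at most $Z$ integer points in $[-Z,Z]^2$ and a set $\cH$ of at most $Z$ distinct lines, called \emph{tracks}.
Each track $\ell$ is the zero set of a function $f_\ell(x_1,x_2)=\beta_\ell x_2-\alpha_\ell x_1+o_\ell$ with integers $0\le\alpha_\ell\le\beta_\ell$, $1\le\beta_\ell\le Z$, and $|o_\ell|\le Z$.

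Let $\omega\coloneqq Z^{-6}$ and $h\coloneqq Z^{-18}$.
A \emph{guard} is a point $\mathbf q\in(h\Z)^2$ with $\lVert\mathbf q\rVert_\infty\le Z^{14}$ and $|f_\ell(\mathbf q)|\ge\omega$ for all $\ell\in\cH$.
An \emph{offset} is a point $\bxi\in(h\Z)^2$ with $\lVert\bxi\rVert_\infty\le Z^{-8}$.
The set of offsets is denoted by~$\Xi$.
\end{definition}

\begin{observation}\label{obs:levee}
The levee
\[
\phi_\ell\coloneqq\tfrac2\omega\bigl([f_\ell+\omega]_+-[f_\ell+\tfrac\omega2]_+-[f_\ell-\tfrac\omega2]_++[f_\ell-\omega]_+\bigr)
\]
vanishes at all guards.
For $\bp\in\cP$ and $\bxi\in\Xi$, we have $\phi_\ell(\bp+\bxi)=1$ if $\bp\in\ell$, and $\phi_\ell(\bp+\bxi)=0$ otherwise.
\end{observation}

Indeed, $\phi_\ell$ is $1$ where $|f_\ell|\le\omega/2$ and $0$ where $|f_\ell|\ge\omega$.
Moreover, $f_\ell(\bp)$ is an integer, and adding an offset changes it by at most $2Z^{-7}\le\omega/2$.

The next lemma is an approximate converse.
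The height of a levee has to be replaced by an affine function, because almost parallel neurons with large weights can produce a levee that rises along its track.

\begin{lemma}\label{lem:guard}
Let $\phi$ be a two-layer network of width $k<Z$ with $|\phi|\le\tau$ at all guards.
For all but at most $|\Xi|/Z$ offsets $\bxi$, there are affine functions $g_\ell\colon\R^2\to\R$ for $\ell\in\cH$, at most $k$ of them nonzero, such that
\[
\Bigl|\phi(\bp+\bxi)-\sum_{\ell\ni\bp}g_\ell(\bp)\Bigr|\le Z^{33}\tau\qquad\text{for all }\bp\in\cP.
\]
\end{lemma}

\begin{proof}
We group the breaklines into bundles according to where they meet a distant cross section.

\smallskip\noindent\emph{Step 1: Removing steep breaklines.}
For a neuron with weight vector $(w_1,w_2)$, at most one integer $\kappa$ satisfies $|w_2-\kappa w_1|<|w_1|/2$.
Choose $\kappa\in\{0,\dots,k\}$ for which no neuron does, and use the coordinates $x\coloneqq x_1+\kappa x_2$ and $z\coloneqq x_2$.
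This change preserves the grid $(h\Z)^2$.
From now on, slopes, vertical distances, ``above'' and ``below'' refer to these coordinates.

Each breakline is now the graph of an affine function $\mu_i(x)$ with slope in $[-2,2]$.
Since $[-t]_+=[t]_+-t$, we can write
\[
\phi=\psi+\sum_i\lambda_i[z-\mu_i(x)]_+
\]
with an affine function $\psi$ and at most $k$ summands.
For a track we have $f_\ell=(\beta_\ell+\kappa\alpha_\ell)(z-\mu_\ell(x))$, where $\mu_\ell$ has slope in $[0,1]$ and the first factor is an integer in $[1,Z^2]$.
Hence two tracks differ by at least $Z^{-4}$ in slope or in intercept.
Also, if $\bp\in\cP$ is not on $\ell$, then every $\bp+\bxi$ has vertical distance at least $Z^{-2}/2$ from~$\ell$.
All points $\bp+\bxi$ lie in the box $\cQ\coloneqq\{|x|,|z|\le2Z^2\}$.

\smallskip\noindent\emph{Step 2: Choosing a cross section.}
Let $\eta\coloneqq4h$ and $\Lambda\coloneqq Z^{12}$.
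There is an integer $X\in[\Lambda,2\Lambda]$ such that, for $\theta\in\{\eta,\omega\}$ and any two functions $\mu,\mu'$ among the $\mu_i$ and the $\mu_\ell$,
\begin{equation}\label{eq:generic}
|\mu(X)-\mu'(X)|\le4\theta\quad\Longrightarrow\quad\text{the slopes of $\mu$ and $\mu'$ differ by at most }Z^3\theta/\Lambda.
\end{equation}
To see this, note that a pair with a larger slope difference excludes at most $8\Lambda/Z^3+1$ integers.
There are at most $2Z^2$ pairs and two values of $\theta$, so at most $32\Lambda/Z+4Z^2<\Lambda$ integers are excluded in total.
Under the premise of~\eqref{eq:generic}, we also get $|\mu(x)-\mu'(x)|\le4Z^3\theta$ for all $|x|\le2Z^2$.

\smallskip\noindent\emph{Step 3: Forming bundles.}
On the line $x=X$, \emph{block} the open interval of radius $\eta$ around each height $\mu_i(X)$ and the open interval of radius $\omega+\eta$ around each height $\mu_\ell(X)$.
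The breaklines and tracks that belong to one connected component of the blocked set form a \emph{bundle}.

A bundle contains at most one track.
Otherwise, two consecutive tracks in it would have distance at most $2(\omega+\eta)+2k\eta\le4\omega$ at~$X$.
By~\eqref{eq:generic} their slopes would differ by less than $Z^{-4}$ and thus be equal.
Then their intercepts would differ by at most $4\omega<Z^{-4}$, a contradiction.
It follows that every component has length at most $4\omega$.
Applying~\eqref{eq:generic} with $\theta=\omega$ and $\theta=\eta$, respectively, gives the following for $|x|\le2Z^2$.
\begin{enumerate}
\item[(i)] In a bundle with a track $\ell$, every breakline is within vertical distance $4Z^{-3}$ of $\ell$, and its slope differs from that of $\ell$ by at most $Z^{-15}$.
\item[(ii)] In a bundle without a track, consecutive breaklines are less than $2\eta$ apart at~$X$. So any two of its breaklines are within vertical distance $4Z^4\eta$.
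\end{enumerate}

\noindent\emph{Step 4: Using the guards.}
For an unblocked height $z_0$ with $|z_0|\le6\Lambda$, define the affine function
\[
\psi_{z_0}\coloneqq\psi+\sum_{i:\ \mu_i(X)<z_0}\lambda_i(z-\mu_i(x)).
\]
Let $Y\coloneqq h\lfloor z_0/h\rfloor$ and consider the grid points $(X,Y)$, $(X+h,Y)$ and $(X,Y+h)$.
At each of them, and for each of our lines $\mu$, the value $z-\mu(x)$ differs from $z_0-\mu(X)$ by at most $3h<\eta$.
Their original coordinates are at most $7Z\Lambda\le Z^{14}$ in absolute value.
So the three points are guards, and $\phi$ agrees with $\psi_{z_0}$ on them.
The partial derivatives of $\psi_{z_0}$ are therefore at most $2\tau/h$ in absolute value, and
\begin{equation}\label{eq:piece}
|\psi_{z_0}|\le\tau+10\Lambda\cdot2\tau/h\le Z^{31}\tau\qquad\text{on }\cQ.
\end{equation}

Pick unblocked heights $z^-\in[-6\Lambda,-5\Lambda]$ and $z^+\in[5\Lambda,6\Lambda]$.
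Since all slopes lie in $[-2,2]$, a line below $z^-$ at $X$ passes below $\cQ$, and a line above $z^+$ at $X$ passes above~$\cQ$.
Thus, on $\cQ$,
\begin{equation}\label{eq:bundles}
\phi=\psi_{z^-}+\sum_B\phi_B,\qquad\phi_B\coloneqq\sum_{i\in B}\lambda_i[z-\mu_i(x)]_+,
\end{equation}
where $B$ ranges over the bundles between $z^-$ and~$z^+$.
Let $(z_0,z_1)$ be the component of~$B$.
Below all breaklines of $B$ we have $\phi_B=0$, and above all of them we have $\phi_B=\psi_{z_1}-\psi_{z_0}$.
At points of $\cQ$ of either kind, \eqref{eq:piece} gives $|\phi_B|\le2Z^{31}\tau$.

\smallskip\noindent\emph{Step 5: Choosing the offset.}
Call $\bxi$ \emph{good} if every point $\bp+\bxi$ with $\bp\in\cP$ has vertical distance more than $Z^5\eta$ from every breakline.
If this fails for $\bp$ and a neuron $(\bw,b)$, then
\[
|\bw\cdot(\bp+\bxi)+b|\le Z^5\eta\,|w_2-\kappa w_1|\le4Z^6h\lVert\bw\rVert_\infty.
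\]
Partition $\Xi$ into rows parallel to the original axis on which $\bw$ has its larger absolute entry.
In each row, the inequality holds for at most $8Z^6+1$ of the $2Z^{10}+1$ offsets.
There are fewer than $Z^2$ pairs of a point and a neuron, so all but a $1/Z$ fraction of the offsets are good.

Fix a good $\bxi$.
Suppose that $B$ contains no track through~$\bp$.
Then $\bp+\bxi$ lies above all or below all breaklines of~$B$.
This follows from (ii) if $B$ has no track, and otherwise from (i) and $4Z^{-3}<Z^{-2}/2$.

Now let $\ell$ be a track containing a point of~$\cP$.
It meets $\cQ$, so its bundle $B$ occurs in~\eqref{eq:bundles}.
The points $\bp+\bxi$ with $\bp\in\cP\cap\ell$ lie on a line parallel to~$\ell$.
By (i), for $i\in B$ the value $z-\mu_i(x)$ varies by at most $4Z^2\cdot Z^{-15}=Z^5\eta$ among these points.
As $\bxi$ is good, it has the same sign at all of them.
Hence there is an affine function $g_\ell$ with $\phi_B(\bp+\bxi)=g_\ell(\bp)$ for all $\bp\in\cP\cap\ell$.
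We take $g_\ell=0$ if $B$ has no breakline or if $\ell$ contains no point of~$\cP$.

At most $k$ bundles contain a breakline.
So at most $k$ of the $g_\ell$ are nonzero, and by~\eqref{eq:bundles} the error is at most $(2k+1)Z^{31}\tau\le Z^{33}\tau$.
\end{proof}

\paragraph*{Wiring Gadget.}
Next we turn a matrix $A\in\{0,1\}^{M\times M}$ into a configuration; see Figure~\ref{fig:wiring}.
Let $D\coloneqq10M^2$.
\begin{itemize}
\item Each variable $v\in[M]$ gets two horizontal tracks $x_2=2v$ and $x_2=2v+1$, its \emph{rails}.
\item Each equation $e\in[M]$ gets six points $(D(6e+3i+j),-j)$ with $i\in\{0,1\}$ and $j\in\{0,1,2\}$, its \emph{anchors}.
\item Whenever $A_{ev}=1$, we draw a track with direction $(v,1)$ through each anchor of~$e$. It is called a \emph{wire} of~$v$. Its intersection points with the two rails of $v$ are its \emph{joints}.
\item The \emph{target} is the point $\bp^*\coloneqq(0,2)$ on the lower rail of variable~$1$.
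\end{itemize}
Let $\cH$ consist of the rails and wires, and let $\cP$ consist of the anchors, the joints and the target.
This is a $Z$-configuration for $Z\coloneqq200M^3$.

At heights between $-2$ and $2M+1$, the wires through an anchor with first coordinate $X$ stay within $X-2M\le x_1\le X+M(2M+3)$.
These ranges are disjoint for different anchors and do not contain~$0$.
Wires through the same anchor meet nowhere else.
Consequently, an anchor lies only on its own wires, a joint lies only on its wire and one rail, and the target lies only on one rail.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05]
\small
\foreach \y in {1,1.4,2.2,2.6}{\draw[black!55] (-0.3,\y) -- (8.3,\y);}
\node[anchor=west] at (8.4,1.2) {rails of variable $1$};
\node[anchor=west] at (8.4,2.4) {rails of variable $2$};
\draw[thick] (1.7,-0.3) -- (5,3);
\draw[thick] (1.4,-0.3) -- (8,3);
\foreach \pt in {(3,1),(3.4,1.4),(6.4,2.2),(7.2,2.6)}{\node[circle,draw,fill=white,inner sep=2] at \pt {};}
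\node[rectangle,draw,fill=white,inner sep=2.6] at (2,0) {};
\node[anchor=west] at (2.3,-0.15) {anchor};
\node[circle,fill,inner sep=2.2,label=below:{$\bp^*$}] at (0.3,1) {};
\end{tikzpicture}
\caption{One of the six anchors of the equation $u_1+u_2=0$, with its two wires (thick) and their joints (white circles). Crossings without a marker do not belong to~$\cP$. The drawing is not to scale.}
\label{fig:wiring}
\end{figure}

\begin{lemma}\label{lem:wiring}
Let $g_\ell$ for $\ell\in\cH$ be affine functions, at most $k$ of them nonzero, such that $|\sum_{\ell\ni\bp}g_\ell(\bp)|\le\theta$ for all $\bp\in\cP\setminus\{\bp^*\}$.
Then there is $\bu\in\R^M$ with at most $k$ nonzero entries such that $u_1=\sum_{\ell\ni\bp^*}g_\ell(\bp^*)$ and $\lVert A\bu\rVert_\infty\le7Z\theta$.
\end{lemma}
\begin{proof}
Let $r_v$ and $r_v'$ be the functions of the lower and upper rail of $v$, restricted to these rails and viewed as functions of~$x_1$.
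Define
\[
P_v(x_1,x_2)\coloneqq(2v+1-x_2)\,r_v\bigl(x_1-v(x_2-2v)\bigr)+(x_2-2v)\,r'_v\bigl(x_1-v(x_2-2v-1)\bigr).
\]
This polynomial has degree at most one in $x_1$ and at most two in~$x_2$.
It agrees with $r_v$ and $r'_v$ on the rails, and it is affine along every line with direction $(v,1)$.
Put $u_v\coloneqq P_v(\bp^*)$.
Then $\bu$ has at most $k$ nonzero entries and $u_1$ is as claimed.

Let $\ell$ be a wire of~$v$.
The function $g_\ell+P_v$ is affine along $\ell$ and has absolute value at most $\theta$ at both joints.
By extrapolation, its absolute value at the anchor of $\ell$ is at most $(4M+5)\theta$.
Hence the polynomial $R_e\coloneqq\sum_vA_{ev}P_v$ has absolute value at most $\theta+M(4M+5)\theta\le10M^2\theta$ at the six anchors of~$e$.

For each $j\in\{0,1,2\}$, extrapolate linearly from the two anchors at height $-j$ to the point $(0,-j)$.
This loses a factor of at most $2(6M+5)/3\le8M$.
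Quadratic interpolation gives $R_e(0,2)=6R_e(0,0)-8R_e(0,-1)+3R_e(0,-2)$.
Thus $|(A\bu)_e|=|R_e(\bp^*)|\le17\cdot8M\cdot10M^2\theta\le7Z\theta$.
\end{proof}

\paragraph*{Global Construction.}
Given a formula $F$, compute the matrix $A$ of Theorem~\ref{thm:sparse} and its wiring gadget.
The data set consists of
\begin{itemize}
\item the points $\bp^*+\bxi$ for $\bxi\in\Xi$, with label $1$, and
\item the guards and the points $\bp+\bxi$ for $\bp\in\cP\setminus\{\bp^*\}$ and $\bxi\in\Xi$, with label $0$, each repeated $|\Xi|Z^{74}$ times.
\end{itemize}
Before repetition there are at most $Z^{65}$ points, and $|\Xi|\le Z^{21}$.
So $Z^{74}\le n\le Z^{161}$.
Multiplying all coordinates by $1/h$ turns them into integers of absolute value at most $Z^{32}\le n$.
This does not change what networks of a given width can achieve, so we keep working with the unscaled points.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
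Let $\delta\coloneqq1/(2000C)$, and apply the construction with an integer $c\ge(C+1)/\epsilon$.
It takes polynomial time.
Since $Z\le S^{4C}$, we have $n^\delta\le S^{1/3}$.

Suppose that $F$ is satisfiable and take $\bu$ from Theorem~\ref{thm:sparse}(a).
Place a levee of height $u_v$ on each rail of $v$ and a levee of height $-u_v$ on each wire of~$v$.
The heights of the tracks through a point sum to $0$ at each joint, to $-(A\bu)_e=0$ at each anchor of $e$, and to $u_1=1$ at the target.
By Observation~\ref{obs:levee}, the sum of these levees fits the data.
At most $2m^C$ rails and $6m^C$ wires have nonzero height.
The width is thus at most $32m^C\le m^{c\epsilon}\le n^\epsilon$.

Now suppose that $F$ is unsatisfiable, and let $\phi$ have width at most~$\sqrt S$.
Let $\tau$ be the maximum of $|\phi|$ over the points with label~$0$.
If $\tau\ge Z^{-37}$, then the copies of a single point already contribute error $|\Xi|=\sum_iy_i^2$.
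So assume $\tau<Z^{-37}$, and consider an offset $\bxi$ for which Lemma~\ref{lem:guard} provides functions~$g_\ell$.
They satisfy the hypothesis of Lemma~\ref{lem:wiring} with $\theta=(Z^{33}+1)\tau$.
By Theorem~\ref{thm:sparse}(b), the resulting vector has $|u_1|\le7MZ\theta$.
Therefore
\[
|\phi(\bp^*+\bxi)|\le|u_1|+Z^{33}\tau\le Z^{36}\tau<1/Z.
\]
This holds for at least $(1-1/Z)|\Xi|$ offsets.
The squared error is hence at least
\[
(1-1/Z)^3|\Xi|\ge(1-3/Z)|\Xi|\ge(1-n^{-\delta})\sum_iy_i^2.\qedhere
\]
\end{proof}

\section{Hardness of Sparse Solutions With Sparse Columns}\label{sec:sparse}

We now prove Theorem~\ref{thm:sparse}.
If exponential size were allowed, we could use one variable for each truth assignment.
We replace this huge table of variables by smaller tables, which hold its marginals with respect to linear hash functions.
The difficulty is that the entries may be negative and cancel in a marginal.
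We show that sparse and nearly consistent small tables are nevertheless close to the marginals of one sparse large table.
Repeating this step yields tables of polynomial size.

Throughout this section, $c\ge6$ is fixed and $m$ is sufficiently large.
We put $\sigma\coloneqq\log S=c\lceil\log m\rceil$ and $r\coloneqq3\sigma$.
All constants in $O(\cdot)$ are independent of~$c$.
In particular, we may use $\sigma\le\log^2m$.

\paragraph*{Tables and Measures.}
Let $U$ be a finite-dimensional vector space over $\F_2$, which we think of as a space of linear forms.
A \emph{value} of $U$ is an element of the dual space~$U^*$.
A \emph{measure} on $U$ is a function $\nu\colon U^*\to\R$.
The number $\nu(x)$ is the \emph{weight} of $x$, and the values with nonzero weight are the \emph{atoms}.
``Heavier'' refers to absolute weight.
We write $\lVert\nu\rVert\coloneqq\sum_x|\nu(x)|$, and $\one_x$ is the measure with weight one at $x$ and zero elsewhere.

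Let $V\subseteq U$ be a subspace.
A value $x$ of $U$ lies \emph{over} its restriction $x|_V$.
The \emph{marginal} $\nu|_V$ assigns to $y\in V^*$ the sum of the weights of the values over~$y$.
Taking marginals increases neither the norm nor the number of atoms.
We define
\[
\loss(\nu,V)\coloneqq\lVert\nu\rVert-\sum_{y\in V^*}\max_{x\text{ over }y}|\nu(x)|.
\]
Choosing one heaviest value over each $y$ splits $\nu$ as $\nu'+\nu''$, where the atoms of $\nu'$ have distinct restrictions to $V$ and $\lVert\nu''\rVert=\loss(\nu,V)$.
If $x$ is a heaviest value over $y$ and $w\in\R$, this splitting gives
\begin{equation}\label{eq:lift}
\lVert\nu-w\one_x\rVert\le\lVert\nu|_V-w\one_y\rVert+2\loss(\nu,V),
\end{equation}
because $\lVert\nu'-w\one_x\rVert=\lVert\nu'|_V-w\one_y\rVert$.

\begin{definition}
Subspaces $V_1,\dots,V_t$ of $U$ form a \emph{$\gamma$-lossless} family if every set $T\subseteq U^*$ with $|T|\le S$ satisfies $\E_\alpha|\{x|_{V_\alpha}:x\in T\}|\ge(1-\gamma)|T|$.
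\end{definition}

Let $\nu$ have at most $S$ atoms.
Apply the definition to the sets $\{x:|\nu(x)|>\theta\}$ and integrate over $\theta>0$.
Together with~\eqref{eq:lift} for $w=0$, this yields
\begin{equation}\label{eq:rip}
\E_\alpha\loss(\nu,V_\alpha)\le\gamma\lVert\nu\rVert\qquad\text{and}\qquad\E_\alpha\lVert\nu|_{V_\alpha}\rVert\ge(1-2\gamma)\lVert\nu\rVert.
\end{equation}

In what follows, $*$ stands for either the direct sum $\oplus$ or the tensor product~$\otimes$.

\begin{lemma}\label{lem:hash}
Let $2\le N\le8m$ and $\gamma_N\coloneqq1/(100(N+2))$.
There is a number $t=t(N)\le(N\sigma)^{O(1)}$ with the following property.
Given a space $E$ of dimension at most $N$, one can compute in polynomial time subspaces $E_1,\dots,E_t$ of dimension at most $r$ such that, for every space $W$ and both meanings of $*$, the family $(E_\alpha*W)_{\alpha}$ is $\gamma_N$-lossless in $E*W$.
\end{lemma}

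In particular, $(E_\alpha)_\alpha$ itself is $\gamma_N$-lossless in~$E$.

\begin{proof}
Let $\gamma\coloneqq\gamma_N/(2\sigma)$ and let $h$ be the least power of two that is at least $N\sigma/\gamma$.
Apply Theorem~\ref{thm:guv} with $t\coloneqq q\coloneqq h^2$ and $j\coloneqq\lceil\sigma/\log h\rceil\le\sigma$.
Then $h^j\ge S$ and $(N-1)(h-1)j\le\gamma q$.
Since $h\le m^3$, the output of $\Gamma_\alpha$ has $2j\log h\le2\sigma+2\log h\le r$ bits.
Embed $E^*$ linearly into the polynomials of degree less than~$N$.
The output bits of $\Gamma_\alpha$ are then linear forms on $E^*$, that is, elements of~$E$.
Their spans $E_\alpha$ form a $\gamma$-lossless family.

For $E\oplus W$, partition a given set of values according to the restriction to $W$, and apply this to each part.

For $E\otimes W$, a value is a linear map $X\colon W\to E^*$.
Let $T$ be a set of at most $S$ such maps.
Two distinct maps agree on a random vector with probability at most $1/2$.
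So there are $w_1,\dots,w_{2\sigma}\in W$ such that $X\mapsto(X(w_i))_i$ is injective on~$T$.
Let $\nu_i$ be the measure on $E$ that counts how often each value occurs as $X(w_i)$ for $X\in T$.
For a given $\alpha$, discard $X$ if, for some $i$, the value $X(w_i)$ is not the chosen heaviest value of $\nu_i$ over its restriction to~$E_\alpha$.
The remaining maps have distinct restrictions to $E_\alpha\otimes W$.
At most $\sum_i\loss(\nu_i,E_\alpha)$ maps are discarded, and by~\eqref{eq:rip} this is at most $2\sigma\gamma|T|=\gamma_N|T|$ on average.
\end{proof}

A \emph{system} is a finite list of subspaces of a common space, called \emph{tables}, together with a list of \emph{links}.
A link joins two different entries $U,U'$ of the list \emph{along} a subspace $V\subseteq U\cap U'$.
We require that every table has a link.
An \emph{assignment} puts a measure $\nu_U$ on every table~$U$.
It is \emph{$s$-sparse} if each of these measures has at most $s$ atoms.
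Its \emph{defect} is the maximum of $\lVert\nu_U|_V-\nu_{U'}|_V\rVert$ over all links.

\paragraph*{Gluing Gadget.}
Let $U=E*G$ have dimension at most $N$, where $E,G\neq0$ and $2\le N\le8m$.
Let $(E_\alpha)_{\alpha\in[t]}$ and $(G_\beta)_{\beta\in[t]}$ be the families of Lemma~\ref{lem:hash}, and let $g_1,\dots,g_p$ be a basis of~$G$.
Put $G_{\beta,0}\coloneqq G_\beta$ and $G_{\beta,i}\coloneqq G_\beta+\langle g_i\rangle$ for $i\in[p]$.
The gadget for $U$ is the following system.
\begin{itemize}
\item The \emph{left tables} are $U_\alpha\coloneqq E_\alpha*G$ for $\alpha\in[t]$.
\item The \emph{right tables} are $E*W$, where $W$ ranges over all $G_{\beta,i}$ and over an arbitrary further list of subspaces of~$G$.
\item Every left table $E_\alpha*G$ is linked to every right table $E*W$ along $E_\alpha*W$.
\item For $i\in[p]$, the table $E*G_{\beta,i}$ is linked to $E*G_{\beta,0}$ along $E*G_{\beta,0}$.
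\end{itemize}

\begin{lemma}\label{lem:glue}
Let $1\le s\le S/4$, and let $(\nu_T)_T$ be an $s$-sparse assignment of the gadget with defect at most~$\Delta$.
Then there is a measure $\mu$ on $U$ with at most $3s$ atoms such that $\lVert\nu_T-\mu|_T\rVert\le300N\Delta$ for every table~$T$.
\end{lemma}

\begin{proof}
Write $\gamma\coloneqq\gamma_N$.
We choose $\mu$ so that no single value can improve it, and then show that the remainder is small.

\smallskip\noindent\emph{Step 1: Choosing $\mu$.}
Start with $P=\emptyset$ and write $P_\alpha\coloneqq\supp\nu_{U_\alpha}\cup\{x|_{U_\alpha}:x\in P\}$.
As long as some $x\in U^*\setminus P$ satisfies $x|_{U_\alpha}\in P_\alpha$ for more than $t/2$ indices $\alpha$, add it to~$P$.
Each addition increases $\sum_\alpha|P_\alpha|$ by less than $t/2$.
The left tables form a $\gamma$-lossless family in~$U$.
So, while $|P|\le S$, we have $(1-\gamma)t|P|\le ts+t|P|/2$ and hence $|P|<3s$.
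Thus the process stops with $|P|\le3s$.

Let $\mu$ minimize $\sum_\alpha\lVert\nu_{U_\alpha}-\mu|_{U_\alpha}\rVert$ among all measures supported on~$P$.
Consider the \emph{residual} measures $\nu_T-\mu|_T$.
They have at most $4s\le S$ atoms each, and their defect is still at most~$\Delta$.
Denote them by $\lambda_\alpha$ on $U_\alpha$ and by $\rho_{\beta,i}$ on $E*G_{\beta,i}$.
They have the following property.
\begin{quote}
$(\star)$ There is no $x\in U^*$ such that more than half of the numbers $\lambda_\alpha(x|_{U_\alpha})$ are positive, or more than half are negative.
\end{quote}
Indeed, such an $x$ would belong to $P$, because $\supp\lambda_\alpha\subseteq P_\alpha$.
Adding a small multiple of $\one_x$ with the majority sign to $\mu$ would then decrease the objective.

\smallskip\noindent\emph{Step 2: Comparing norms.}
Let $H$ be the largest norm of a residual measure, and let $B\coloneqq\E_\beta\lVert\rho_{\beta,0}\rVert$.
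We have to show $H\le300N\Delta$.
Apply~\eqref{eq:rip} to the family $(E_\alpha*G_\beta)_\beta$ in $U_\alpha$ and use the links.
This gives $(1-2\gamma)\lVert\lambda_\alpha\rVert\le B+\Delta$.
In the same way, the residual measure $\rho$ on any right table satisfies $(1-2\gamma)\lVert\rho\rVert\le\max_\alpha\lVert\lambda_\alpha\rVert+\Delta$.
Since $\gamma\le1/100$, it follows that
\begin{equation}\label{eq:HB}
H\le2B+3\Delta.
\end{equation}

\noindent\emph{Step 3: Local errors.}
Fix $\alpha$ and $\beta$, write $V_i\coloneqq E_\alpha*G_{\beta,i}$, and let $z$ be a value of~$V_0$.
For a measure $\nu$ on a space containing $V_0$, let $\nu^z$ be its part on the values over~$z$.
Define $e(\alpha,\beta,z)$ as the sum of the following terms:
\begin{align*}
a&\coloneqq\loss(\lambda_\alpha^z,V_0),\\
b_i&\coloneqq\loss(\rho_{\beta,i}^z,V_i)&&(0\le i\le p),\\
c_i&\coloneqq\lVert\lambda_\alpha^z|_{V_i}-\rho_{\beta,i}^z|_{V_i}\rVert&&(0\le i\le p),\\
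d_i&\coloneqq\lVert\rho_{\beta,i}^z|_{E*G_\beta}-\rho_{\beta,0}^z\rVert&&(1\le i\le p).
\end{align*}
Summing any of these terms over $z$ gives the same expression without the superscripts.
We bound the losses by~\eqref{eq:rip}, averaging $a$ over $\beta$ and $b_i$ over~$\alpha$.
The other terms are bounded by the defect.
As $p\le N$, we obtain
\begin{equation}\label{eq:errors}
\E_{\alpha,\beta}\sum_ze(\alpha,\beta,z)\le(N+2)\gamma H+(2N+1)\Delta=\frac H{100}+(2N+1)\Delta.
\end{equation}

Call an atom $y$ of $\rho_{\beta,0}$ \emph{clean for $\alpha$} if $e(\alpha,\beta,y|_{V_0})\le|\rho_{\beta,0}(y)|/10$.
A clean atom is the unique heaviest one over its restriction to $V_0$, since otherwise $b_0\ge|\rho_{\beta,0}(y)|$.
Over a fixed $z$, the atoms other than the chosen heaviest one have total absolute weight $b_0\le e(\alpha,\beta,z)$.
If the heaviest one is not clean, then its absolute weight is less than $10e(\alpha,\beta,z)$.
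So the atoms of $\rho_{\beta,0}$ that are not clean for $\alpha$ have total absolute weight at most $11\sum_ze(\alpha,\beta,z)$.

\smallskip\noindent\emph{Step 4: No atom is clean for more than $t/2$ indices $\alpha$.}
Fix $\beta$ and an atom $y$ of $\rho_{\beta,0}$ with weight~$w$.
For $i\in[p]$, let $y_i$ be a heaviest value of $\rho_{\beta,i}$ over~$y$.
There is a value $x\in U^*$ that agrees with $y_i$ on $E*\langle g_i\rangle$ for every~$i$.
For $*=\otimes$, this holds because $U$ is the direct sum of these spaces.
For $*=\oplus$, it holds because all $y_i$ agree with $y$ on~$E$.
Note that $x$ does not depend on~$\alpha$.

Let $y$ be clean for $\alpha$.
Write $z\coloneqq y|_{V_0}$ and $e\coloneqq e(\alpha,\beta,z)\le|w|/10$, and let $v$ be a heaviest value of $\lambda_\alpha$ over~$z$.
We have $\lVert\rho_{\beta,0}^z-w\one_y\rVert=b_0$.
Passing to $V_0$, crossing the link, and applying~\eqref{eq:lift} gives
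\begin{equation}\label{eq:left}
\lVert\lambda_\alpha^z-w\one_v\rVert\le b_0+c_0+2a\le2e.
\end{equation}
For $i\in[p]$, let $y'$ be a heaviest value of $\rho_{\beta,i}$ over $v|_{V_i}$.
Passing to $V_i$, crossing the link, and applying~\eqref{eq:lift} again gives
\begin{equation}\label{eq:right}
\lVert\rho_{\beta,i}^z-w\one_{y'}\rVert\le b_0+c_0+2a+c_i+2b_i\le2e.
\end{equation}
Let $y''$ be the restriction of $y'$ to $E*G_\beta$.
Then $\lVert\rho_{\beta,0}^z-w\one_{y''}\rVert\le2e+d_i<|w|$.
Since $\rho_{\beta,0}^z(y)=w$, this forces $y''=y$.
By~\eqref{eq:right}, $y'$ is strictly heavier than every other value over $z$, and therefore $y'=y_i$.
Hence $v$ and $x$ agree on $E_\alpha*\langle g_i\rangle$.
These spaces span $U_\alpha$, so $v=x|_{U_\alpha}$.
By~\eqref{eq:left}, $\lambda_\alpha(x|_{U_\alpha})$ has the sign of~$w$.
According to $(\star)$, this happens for at most $t/2$ indices~$\alpha$.

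\smallskip\noindent\emph{Step 5: Conclusion.}
By Step~4, the atoms that are not clean have total absolute weight at least $B/2$ on average over $\alpha$ and~$\beta$.
Step~3 thus gives $B/2\le11(H/100+(2N+1)\Delta)$.
With~\eqref{eq:HB} we get $H\le0.44H+(88N+47)\Delta$, which implies $H\le300N\Delta$.
\end{proof}

\paragraph*{Combining Multiple Gluing Gadgets.}
From now on, all tables are subspaces of the space of linear forms in $8m$ variables $z_1,\dots,z_{8m}$ over $\F_2$, and they are stored by their bases.
The first $m$ variables are those of the formula, and the others serve as padding.
A table is \emph{small} if its dimension is at most~$8r$.

We shrink tables with the tensor product as long as they are very large, and with the direct sum afterwards.
The direct sum alone would need $\log m$ rounds and would not give a polynomial-time reduction.

\begin{lemma}\label{lem:round}
Let $8r<N\le m$.
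Put $N'\coloneqq\lfloor N^{3/4}\rfloor$ if $N\ge(4r)^{12}$, and $N'\coloneqq\lfloor3N/4\rfloor$ otherwise.
Given a system with $K$ links and tables of dimension at most $N$, one can compute in polynomial time a new system with the following properties.
\begin{enumerate}
\item[(a)] It has at most $K(N\sigma)^{O(1)}$ links, its tables have dimension at most $\max(N',8r)$, and it retains all small tables of the old system.
\item[(b)] Let $1\le s\le S/6$. For every $s$-sparse assignment of the new system with defect at most $\Delta$, there is a $3s$-sparse assignment of the old system with defect at most $10^4N\Delta$ that agrees with it on the retained tables.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemmas~\ref{lem:hash} and~\ref{lem:glue} with $8N$ in place of $N$, and we write $t\coloneqq t(8N)$.
First replace each link, say along $V$, by $t$ \emph{short} links along the subspaces $V_1,\dots,V_t$ of Lemma~\ref{lem:hash}.
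These have dimension at most~$r$.

Next, enlarge each table $U$ that is not small to a space $\tilde U\supseteq U$ of dimension at most $8N$, and identify $\tilde U$ with $E*G$ as follows.
\begin{itemize}
\item If $N\ge(4r)^{12}$, let $\tilde U=E\otimes G$ with $\dim E=a\coloneqq\lceil N^{1/3}\rceil$ and $\dim G=a^2$. Every element of $\tilde U$ is a sum of at most $a$ pure tensors. So the subspace of a short link at $U$ lies in some $E\otimes W$ with $\dim W\le ar$.
\item Otherwise, let $\tilde U=E\oplus G$ with $\dim E=\dim G=\lceil N/2\rceil$. The subspace of a short link at $U$ lies in some $E\oplus W$ with $\dim W\le r$.
\end{itemize}
Replace $U$ by the gluing gadget for $\tilde U$, with one further right table $E*W$ for each short link at~$U$.
Attach that short link to this right table.

In the first case, the new tables have dimension at most $ra^2\le4rN^{2/3}\le N^{3/4}$.
In the second case, they have dimension at most $\lceil N/2\rceil+r+1\le3N/4$.
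A table with $j$ short links gives rise to $O(t^2N+tj)$ links inside its gadget.
There are at most $2K$ tables, and their numbers $j$ sum to at most $2tK$.
This proves~(a).

For (b), apply Lemma~\ref{lem:glue} to each gadget and take the marginal on $U$ of the resulting measure.
On the subspace of a short link, the marginals of the two end tables now differ by at most $(2\cdot2400N+1)\Delta$.
On the subspace $V$ of an old link, the difference of the two marginals has at most $6s\le S$ atoms.
By~\eqref{eq:rip}, its norm is at most $2(4800N+1)\Delta\le10^4N\Delta$.
\end{proof}

\paragraph*{Global Construction.}
Let $U_0\coloneqq\langle z_1,\dots,z_m\rangle$, whose values are the truth assignments.
Let $(E_\alpha)_\alpha$ be the family of Lemma~\ref{lem:hash} for $E=U_0$ and $N=m$.
For each clause $\chi$ and each $\alpha$, the \emph{clause table} $T_{\chi,\alpha}$ is the span of $E_\alpha$ and the variables of~$\chi$.
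It is small.
A value of $T_{\chi,\alpha}$ is \emph{forbidden} if it falsifies~$\chi$.
The initial system consists of $U_0$ and the clause tables, with a link between $U_0$ and $T_{\chi,\alpha}$ along $T_{\chi,\alpha}$.
It has $m^{O(1)}$ links.

Apply Lemma~\ref{lem:round} with $N=N_1,\dots,N_R$, where $N_1\coloneqq m$ and $N_{i+1}\coloneqq N_i'$, until all tables are small.
There are $O(\log\log m)$ rounds with $N_i\ge(4r)^{12}$, and the product of their $N_i$ is at most $m^{1+3/4+(3/4)^2+\cdots}=m^4$.
There are $O(\log r)=O(\log\log m)$ other rounds, and the product of their $N_i$ is $r^{O(\log r)}=m^{o(1)}$.
Hence
\begin{equation}\label{eq:total}
3^R\le m\qquad\text{and}\qquad\prod_{i=1}^R(10^4N_i\sigma)\le m^5.
\end{equation}
The final system therefore has $K\le m^{O(1)}$ links and at most $2K$ tables.
Each table has at most $2^{8r}=S^{24}$ values.

We now write down linear equations.
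There is a real variable $\nu_T(x)$ for every table $T$ of the final system and every value $x$ of $T$ that is not forbidden.
Forbidden values have weight zero.
For each link between $T$ and $T'$ along $V$ and each $y\in V^*$, we impose $\nu_T|_V(y)-\nu_{T'}|_V(y)=0$.
We also introduce a variable $u_1$ and impose $u_1-\sum_x\nu_{T_0}(x)=0$ for one fixed clause table~$T_0$.
To remove the negative coefficients, we give each variable $u$ a copy $\bar u$, add the equation $u+\bar u=0$, and replace each term $-u$ by~$\bar u$.
The coefficient matrix has entries in $\{0,1\}$ and $S^{O(1)}$ rows and columns.
Padding it with zeros yields~$A$.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
The construction takes time $S^{O(1)}$, which is polynomial in $m$ for fixed~$c$.

Suppose that $F$ has a satisfying assignment, and extend it by zeros to a point $x\in\F_2^{8m}$.
Put the measure $\one_{x|_T}$ on every table $T$, set $u_1\coloneqq1$, and give each copy the negated value.
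No forbidden value is used and all equations hold.
There is one nonzero variable per table, apart from $u_1$ and the copies, and it occurs in one equation per link at that table.
So both quantities in~(a) are $O(K)\le m^{O(1)}$.

Now suppose that $F$ is unsatisfiable.
Let $\bu$ have at most $\sqrt S$ nonzero entries and put $\theta\coloneqq\lVert A\bu\rVert_\infty$.
The equations before the introduction of the copies hold up to an error of $S^{O(1)}\theta$.
Thus $\bu$ defines a $\sqrt S$-sparse assignment of the final system with defect at most $S^{O(1)}\theta$.
By~\eqref{eq:total} we have $3^R\sqrt S\le S/6$, so we can apply Lemma~\ref{lem:round}(b) to all rounds in reverse order.
We obtain a measure $\mu$ on $U_0$ with at most $S$ atoms and a number $\Delta\le S^{O(1)}\theta$ such that $\lVert\mu|_T-\nu_T\rVert\le\Delta$ for every clause table~$T$.

By~\eqref{eq:rip}, there is an $\alpha$ with $\loss(\mu,E_\alpha)\le\gamma_m\lVert\mu\rVert$.
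Split $\mu=\mu'+\mu''$, where the atoms of $\mu'$ have distinct restrictions to $E_\alpha$ and $\lVert\mu''\rVert\le\gamma_m\lVert\mu\rVert$.
The atoms of $\mu'$ also have distinct restrictions to each $T_{\chi,\alpha}$, so they do not cancel there.
As $\nu_{T_{\chi,\alpha}}$ vanishes on forbidden values, the atoms of $\mu'$ that falsify $\chi$ have total absolute weight at most $\Delta+\lVert\mu''\rVert$.
Every atom falsifies one of the at most $m$ clauses.
Hence
\[
\lVert\mu\rVert\le m\Delta+(m+1)\lVert\mu''\rVert\le m\Delta+\lVert\mu\rVert/100,
\]
and so $\lVert\mu\rVert\le2m\Delta$.
Finally,
\[
|u_1|\le\lVert\nu_{T_0}\rVert+S^{O(1)}\theta\le\lVert\mu\rVert+\Delta+S^{O(1)}\theta\le S^{O(1)}\theta.
\]
None of the exponents $O(1)$ depends on~$c$.
Any integer $C\ge6$ that exceeds all of them proves the theorem.
\end{proof}

\section{Hardness Results for Other Activations and Losses}\label{sec:other}

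The large gap in Theorem~\ref{thm:main} absorbs constant factors in the width.
This makes it easy to change the activation function.

\begin{corollary}\label{cor:activation}
Let $\psi\colon\R\to\R$ be piecewise linear with finitely many pieces, and suppose that at some point its one-sided limits or its one-sided slopes differ.
Then Theorem~\ref{thm:main} also holds for networks of the form $\sum_ja_j\psi(\bw_j\cdot\bx+b_j)$.
\end{corollary}
\begin{proof}
We use the same instances.
On a finite set of points, a step function agrees with a difference of two ReLUs.
Hence every $\psi$-neuron agrees on the data with a sum of a bounded number of ReLUs.
In the no-case we excluded width $\sqrt S$, while $n^\delta\le S^{1/3}$, so this case carries over.

For the yes-case, it suffices to reproduce each levee on the data with four $\psi$-neurons.
Let $t_0$ be the point from the hypothesis.
Let $x$ range over a finite set of nonzero numbers and let $\eta>0$ be sufficiently small.
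If the one-sided limits at $t_0$ agree, then $\psi(t_0+\eta x)$ is an affine function of $x$ plus a nonzero multiple of $[x]_+$.
Use this for the four terms of Observation~\ref{obs:levee}, with the shifts $\pm\omega$ and $\pm\omega/2$ moved slightly into the intervals $\omega/2<|f_\ell|<\omega$, symmetrically about zero.
No data point lies in these intervals, and the affine parts cancel.
If the limits differ, then $2\psi(t_0+\eta x)-\psi(t_0+2\eta x)$ is a constant plus a nonzero multiple of the indicator of $x>0$.
The difference of this expression for $x=f_\ell+3\omega/4$ and for $x=f_\ell-3\omega/4$ is a nonzero multiple of the levee on the data.
\end{proof}

\begin{corollary}\label{cor:loss}
For every loss function $\mathcal L\ge0$ with $\mathcal L(\hat y,y)=0\iff\hat y=y$, the minimum width of a two-layer network with training error zero is NP-hard to approximate within a factor $n^{\delta/2}$, even for $d=2$.
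Moreover, for every fixed $p>0$, Theorem~\ref{thm:main} holds with the loss $|\hat y-y|^p$ in place of the squared loss and with a constant $\delta$ that depends on~$p$.
\end{corollary}
\begin{proof}
The first statement follows from Theorem~\ref{thm:main} with $\epsilon=\delta/2$.
For the second, repeat the points with label zero $|\Xi|Z^{37\lceil p+2\rceil}$ times.
The same proof bounds the error from below by $(1-1/Z)^{p+1}|\Xi|\ge(1-(p+1)/Z)|\Xi|$, and $n$ is still polynomial in $Z$, with a degree that depends only on~$p$.
\end{proof}

\section{An Algorithm for Exact Fitting With Three Layers}\label{sec:algorithm}

A second hidden layer can restrict an affine function to a single polyhedron.
This allows us to treat different regions of the data independently, which is what the guards prevent in the two-layer case.

\begin{theorem}\label{thm:three}
For every fixed $d$, there is a polynomial-time algorithm that, given $n\ge2$ rational data points in $\R^d\times\R$ fitted by some two-layer network of width $k$, computes a three-layer network of size $O((k\log n)^d)$ that fits them.
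\end{theorem}

We first fix some terms.
An affine function $f$ defines a \emph{cut} of the data into the points with $f>0$ and those with $f\le0$.
A family of $j$ cuts partitions the data into \emph{classes}.
By the usual bound on the number of cells of a hyperplane arrangement, there are at most $(j+1)^d$ classes.
The family is \emph{linearizing} if each class is fitted by an affine function.
The neurons of a two-layer network that fits the data define a linearizing family.
We use nothing else about the network.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
A \emph{conflict} is a set of at most $d+2$ data points that no affine function fits.
An inconsistent linear system in $d+1$ unknowns has an inconsistent subsystem of at most $d+2$ equations.
So a family of cuts is linearizing if and only if every conflict is split by one of its cuts.

There are $O(n^{d+2})$ conflicts and $O(n^d)$ cuts.
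The cuts can be listed in polynomial time by inserting the points one at a time and testing both extensions of each cut by linear programming.
This also provides, for each cut, a rational affine function that defines it and has absolute value at least one on the data.
Some $k$ cuts split all conflicts.
Hence the greedy algorithm for set cover finds a linearizing family $f_1,\dots,f_j$ with $j=O(k\log n)$.

The first hidden layer computes $[\pm f_i]_+$ for $i\in[j]$ and $[\pm x_i]_+$ for $i\in[d]$.
Consider a class on which $f_i$ has sign $s_i\in\{-1,1\}$, and let $g$ be an affine function that fits it.
The penalty $\pi\coloneqq\sum_i[-s_if_i]_+$ is zero on this class and at least one on all other data points.
Let $T$ be the maximum of $|g|$ on the data.
Then
\[
[g-T\pi]_+-[-g-T\pi]_+
\]
equals $g$ on the class and zero on all other data points.
It takes two neurons in the second hidden layer.
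The sum over all classes fits the data and has size at most $2j+2d+2(j+1)^d$.
\end{proof}

\begin{corollary}\label{cor:depth}
Fix $d\ge2$ and $L\ge2$.
Consider the task of computing, for rational data in $\R^d\times\R$ fitted by an $L$-layer network of size $k$, an $L$-layer network of size $\poly(k,\log n)$ that fits the data.
It is solvable in polynomial time if $L\ge3$.
If $L=2$, it is not solvable in polynomial time for any polynomial size bound, unless $\mathrm P=\mathrm{NP}$.
\end{corollary}
\begin{proof}
The case $L=2$ follows from Corollary~\ref{cor:search}.
For $L\ge3$, we construct a linearizing family from the promised network, layer by layer.
Suppose that we have $j$ cuts such that, on each of their classes, the inputs of all neurons in the current layer are affine functions.
This holds for the first layer with $j=0$.
Add the cuts defined by these at most $k(j+1)^d$ affine functions.
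On the new classes, the inputs of the next layer are affine.
After $L-1$ steps, we have a linearizing family whose size is polynomial in~$k$.
The algorithm of Theorem~\ref{thm:three} therefore returns a three-layer network of size $\poly(k,\log n)$.
Each further layer passes the output on with two neurons.
\end{proof}

\section{Conclusion}

The NP-hardness of training two-layer networks in the plane does not come from a tight budget of neurons.
It persists when the width exceeds the optimum by any polynomial and when almost any improvement over the zero function is accepted.
It disappears as soon as the trained network may use a second hidden layer and polynomially more neurons.
We leave the following questions open.

\begin{itemize}
\item What is the best exponent $\delta$ for exact fitting in the plane? Can a polynomial-time algorithm beat memorization by a polynomial factor, that is, achieve width $\poly(k)\cdot n^{1-\Omega(1)}$?
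\item For labels in $[0,1]$, can a constant additive error be reached with width $\poly(k)$ in fixed dimension? The same can be asked for classification.
\item How small can the three-layer network of Theorem~\ref{thm:three} be made in polynomial time?
\end{itemize}

It would also be interesting to know whether smooth activation functions exhibit a similar separation between depths.

\end{document}
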